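\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbb B}
\newcommand{\A}{\mathcal A}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{others}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\title[Negative Riemannian curvature on K\"ahler orbifolds]{Modifications of ball quotients, and K\"ahler orbifolds whose negative curvature cannot be K\"ahler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct projective orbifolds of complex dimension three which carry Riemannian metrics of strictly negative sectional curvature, but no K\"ahler metric of nonpositive sectional curvature. Their cotangent bundles are not ample. The Riemannian metrics come from a general theorem on modifications of compact ball quotients along widely spaced arrangements of totally geodesic divisors.
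\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact K\"ahler manifold. One may ask that $X$ carry a K\"ahler metric of negative sectional curvature, or only a Riemannian one. The weaker condition already has strong consequences. It makes $X$ K\"ahler hyperbolic \cite{Gromov}, with ample canonical bundle \cite{CY}. If the Riemannian metric is quarter-pinched, then $X$ is a ball quotient \cite{Hernandez,YZ}. Moreover, the standard examples other than ball quotients \cite{MS,Zheng96,Deraux,ST} all satisfy the stronger condition, and some of them even have negatively curved K\"ahler--Einstein metrics \cite{GH}.

For \emph{nonpositive} curvature the two conditions are known to differ. Hummel and Schroeder \cite{HS} put Riemannian metrics of nonpositive curvature on toroidal compactifications of ball quotients with deep cusps. Di Cerbo \cite{DiCerbo} showed that in dimension two these metrics cannot be chosen K\"ahler; see Sarem \cite{Sarem} for higher dimensions. The obstruction is carried by the tori added at the cusps. More generally, a K\"ahler manifold of general type with nonpositive sectional curvature contains no entire curve, by Zheng \cite{Zheng02} in dimension two and by Dong and Yu \cite{DY} in general. This says nothing in strictly negative curvature, since a negatively curved Riemannian metric already excludes entire curves \cite{CY}.

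It is thus natural to ask whether negative Riemannian curvature implies negative K\"ahler curvature. We show that for orbifolds it does not.

\begin{main}\label{A}
There are infinitely many closed complex orbifolds $X$ of complex dimension three, with projective underlying space, such that:
\begin{enumerate}
\item $X$ admits a Riemannian metric of strictly negative sectional curvature;
\item $X$ admits no K\"ahler metric of nonpositive sectional curvature;
\item the cotangent bundle of $X$ is not ample, and $X$ admits no Hermitian metric of negative holomorphic bisectional curvature.
\end{enumerate}
The same holds for every finite orbifold cover of $X$.
\end{main}

By the Cartan--Hadamard theorem for orbifolds \cite{BH}, we have $X=\tilde X/\Gamma$, where $\tilde X$ is a K\"ahler manifold diffeomorphic to $\mathbb R^6$ and $\Gamma$ is a word-hyperbolic group of automorphisms. So $\Gamma$ preserves a negatively curved Riemannian metric on $\tilde X$, but no nonpositively curved K\"ahler metric. We stress that $\Gamma$ has torsion. We do not know whether it is virtually torsion-free, and we do not settle the question for closed manifolds. Any torsion-free subgroup of finite index would give a manifold example.

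The obstruction lives on a curve of genus two whose normal bundle has a trivial summand. A neighborhood of this curve is a branched cover of the neighborhood of a $(0,-2)$-curve of Laufer and Reid \cite{Laufer,Reid}. As a smooth manifold it is just a disc bundle over a hyperbolic surface, and Riemannian geometry does not see the splitting of the normal bundle. The main work is to place it in a closed negatively curved space. This is done by Theorem \ref{B}, which holds in every dimension and allows branch divisors that meet at arbitrary angles and do not cross normally.

The proof of Theorem \ref{B} builds on several earlier ideas: the warping deformations of Gromov--Thurston and Farrell--Jones \cite{GT,FJ}, Anderson's metrics on vector bundles \cite{Anderson}, and Ontaneda's stratum by stratum smoothing in the real hyperbolic case \cite{Ontaneda}. The unwinding of complex-hyperbolic ends goes back to \cite{FJ94,HS}. The closest result is due to Minemyer \cite{Minemyer}, who treats covers branched along a smooth divisor. Our examples use abelian covers of the kind introduced by Hirzebruch \cite{Hirzebruch}, and their existence rests on a theorem of Stover and Toledo \cite{ST}.

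The paper is organized as follows. In Section II we define the modifications and state Theorem \ref{B}. Section III contains three curvature computations, which are assembled in Section IV into the proof of Theorem \ref{B}. In Section V we construct the examples and prove Theorem \ref{A}.

\section{Modifications of Ball Quotients}

Let $\B\subset\C^n$ be the unit ball, with holomorphic sectional curvature $-4$. Its isometries are always taken to be holomorphic. Orbifolds are effective, and tensors on them are understood in the charts.

Let $\A$ be a finite set of linear hyperplanes with intersection $\{0\}$. A \emph{flat} is an intersection of members of $\A$ with $\B$, and $\B$ itself counts as a flat. Let $L^\circ$ be the complement in a flat $L$ of the smaller flats. If $z^\perp$ is the component of $z$ orthogonal to $L$, then
\[
f_L(z):=\sinh\operatorname{dist}(z,L)=|z^\perp|/\sqrt{1-|z|^2}.
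\]
This is the Euclidean distance from $z/\sqrt{1-|z|^2}$ to the linear span of $L$. Hence
\begin{equation}\label{flats}
f_{L_1\cap\dots\cap L_m}\le C\max_j f_{L_j}.
\end{equation}
Recall also that the group $U(\dim L,1)$ acts on $\B$, transitively on $L$, and preserves every hyperplane containing $L$.

\begin{definition}
A model is a complex orbifold $M$ with a proper surjective holomorphic map $\pi:M\to\B$ such that:
\begin{enumerate}
\item[(M1)] $\pi$ is finite over $\B\setminus\{0\}$ and is an unramified covering, without isotropy, over the complement of $\A$. The fiber $\pi^{-1}(0)$ is a smooth suborbifold covered by a ball.
\item[(M2)] Local holomorphic vector fields on $\B$ tangent to $\A$ lift to $M$.
\item[(M3)] An isometry $\phi:B_1\to B_2$ between metric balls of $\B$, with $\phi(H\cap B_1)=H\cap B_2$ for each $H\in\A$, lifts to an isomorphism $\pi^{-1}(B_1)\to\pi^{-1}(B_2)$.
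\end{enumerate}
\end{definition}

\begin{definition}
Let $Y$ be a closed complex-hyperbolic manifold with divisors $D_H$, $H\in\A$. A closed complex orbifold $X\to Y$ is $R$-modelled on $M$ if each metric ball of radius $R$ in $Y$ has an isometry onto a metric ball of $\B$ which carries each $D_H$ to $H$ and lifts to an isomorphism between the preimages in $X$ and in $M$.
\end{definition}

\begin{main}\label{B}
For every model $M$ there is an $R$ such that every orbifold $R$-modelled on $M$ admits a Riemannian metric of strictly negative sectional curvature.
\end{main}

Fix a model. Put $Z_L=\pi^{-1}(L^\circ)$. Let $W_L$ be the lift of the real vector field which generates the dilations of $z^\perp$. It is defined near $Z_L$. For $L=\{0\}$ it is defined on all of $M$, and we call it $E$. The field $E$ is tangent to every $Z_L$.

\begin{lemma}\label{strata}
Each $Z_L$ is a smooth suborbifold, and $Z_L\to L^\circ$ is a local biholomorphism if $L\ne\{0\}$. The field $W_L$ vanishes on $Z_L$, and its linearization on the normal bundle is diagonalizable with positive eigenvalues.
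\end{lemma}

\begin{proof}
Near a point of $L^\circ$ the constant vector fields parallel to $L$ lift to $M$. Their flows make $M$ a local product, which gives the first assertion. The field $W_L$ vanishes on $Z_L$; for $L=\{0\}$ this is because a compact ball quotient has no holomorphic vector fields. The flow of $JW_L$ is periodic, so it can be linearized at the points of $Z_L$. The weights in the normal directions are positive, since the flow of $W_L$ moves every nearby point of $M\setminus Z_L$ away from $Z_L$.
\end{proof}

We shall build a metric on $M$ in such a way that it can be transplanted to $X$. An \emph{$a$-isomorphism from $y$ to $y'$} is a lift of an isometry $B(y,a)\to B(y',a)$ as in (M3). A subset of $M$, or a function or tensor on it, is \emph{local} if, for some $a$, every $a$-isomorphism from $y$ to $y'$ carries its germ along $\pi^{-1}(y)$ to its germ along $\pi^{-1}(y')$. We use the same word for maps which move points a bounded distance in $\B$ and commute with $a$-isomorphisms. For example, $W_L$ is local near $Z_L$, at a definite distance from the smaller flats, because $U(\dim L,1)$ preserves it.

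\begin{lemma}\label{compact}
For every $a$ there is a compact subset of $\B$ containing a point $a$-isomorphic to any given point.
\end{lemma}

\begin{proof}
Let $L$ be the intersection of the hyperplanes which meet $B(y,a)$. By \eqref{flats}, $\operatorname{dist}(y,L)\le b$ for some $b=b(a)$. Fix $y_L\in L$ at distance more than $a+b$ from all hyperplanes not containing $L$. Move the projection of $y$ on $L$ to $y_L$ by an element of $U(\dim L,1)$, and apply (M3).
\end{proof}

\begin{lemma}\label{reference}
$M$ carries a local Riemannian metric.
\end{lemma}

\begin{proof}
Given a radius $R_L$, call $y\in L$ admissible if $B(y,2R_L)$ meets only hyperplanes containing $L$. Any two admissible points are $2R_L$-isomorphic. The $2R_L$-isomorphisms from such a point to itself form a compact Lie group, acting smoothly by (M2). Choose an invariant metric on $\pi^{-1}B(y,2R_L)$ and multiply it by a radial cut-off which equals one over $B(y,R_L)$. Transport the result to all admissible points, integrate over them, and sum over $L$. If $R_L$ increases fast enough as $\dim L$ decreases, \eqref{flats} shows that the sum is positive definite everywhere.
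\end{proof}

By Lemma \ref{compact}, local objects behave as if $M$ were compact. On a closed local set, a local tensor is bounded together with each of its derivatives, and a positive continuous local function is bounded away from zero. The usual constructions of collars and tubular neighborhoods, and the isotopy between two collars, use only a metric, cut-off functions and flows for a bounded time. They therefore produce local objects from local data. We use these remarks freely.

\section{Collars and Tubes}

We shall use the following formula several times. For a fixed metric $h$, the sectional curvatures of $dx^2/p(x)^2+x^2h$ are convex combinations of
\begin{equation}\label{warp}
-pp'/x\qquad\text{and}\qquad (K_h-p^2)/x^2,
\end{equation}
where $K_h$ is a sectional curvature of $h$. When $p=x$ the metric is $dr^2+e^{2r}h$, with $r=\log x$.

The first lemma lets us prescribe the shape of a convex boundary.

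\begin{lemma}\label{collar}
Let $U\subset M$ be a local domain with a local metric of negative curvature and strictly convex boundary. Let $h$ be a local metric on $\partial U$, and choose a local collar of $\partial U$ with outward coordinate $\sigma$. For all large $r_0$, the domain $U$ carries a local metric of negative curvature which equals $dr^2+e^{2r}h$ near $\partial U$, where $r=r_0+\sigma$.
\end{lemma}

\begin{proof}
Write the metric near the boundary as $dr^2+g_r$, $0\le r\le2\eta$, with all slices strictly convex. Choose metrics $\hat g_r$, $r\ge0$, equal to $g_r$ for $r\le\eta$ and to $h$ for $r\ge2\eta$. Put $A=\frac12\hat g_r^{-1}\partial_r\hat g_r$. Let $u(r)$ be convex, zero near $0$, with $u'=\nu$ for $r\ge\eta$, and consider $dr^2+e^{2u}\hat g_r$.

Every plane has an orthonormal basis $X$, $aY+b\,\partial_r$, with $X,Y$ orthonormal and tangent to the slice. By the Gauss, Codazzi and Riccati equations its curvature is
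\[
a^2\bigl(e^{-2u}\hat K-\det(A+u')|_{X\wedge Y}\bigr)+2abe^{-u}m-b^2\bigl\langle(A'+(A+u')^2+u'')X,X\bigr\rangle .
\]
Here the intrinsic curvature $\hat K$ and the Codazzi term $m$ are those of $\hat g_r$, and do not depend on $u$. For $r\le\eta$ we have $A>0$. The expression is then at most its value for $u=0$ with $ae^{-u}$ in place of $a$, and so it is negative. For $r\ge\eta$ it equals $-\nu^2+O(\nu)$, which is negative for large $\nu$.

For $r\ge2\eta$ the metric is $dx^2/p^2+x^2h$ with $x=e^u$ and $p=\nu x$. Continue $p$ instead as a function with $p'>0$ which equals $x$ for large $x$. By \eqref{warp} the curvature remains negative. Finally cut at $x=e^{r_0}$, and identify the result with $U$ so that the collars agree.
\end{proof}

The second lemma turns the exterior of a complex-hyperbolic convex set into a collar of the same form. Consider a closed convex subset of a flat $L$, with smooth strictly convex boundary, which contains all smaller flats of $L$ in its interior. Suppose that the preimage $\Sigma\subset Z_L$ of its boundary is local. Normal geodesics identify the part of $Z_L$ outside $\Sigma$ with $\Sigma\times[0,\infty)$. Let $\rho$ be the second coordinate.

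\begin{lemma}\label{unwind}
There is a local metric $h_\Sigma$ on $\Sigma$ with the following property. For all large $\rho_*$ there is a local metric of negative curvature on $\Sigma\times[\rho_*,\infty)$ which equals $d\rho^2+e^{2\rho}h_\Sigma$ near $\rho=\rho_*$, and is the complex-hyperbolic metric for $\rho$ large.
\end{lemma}

\begin{proof}
Let $A>0$ be the shape operator of $\Sigma$. For $v\in T\Sigma$, let $v^J$ be its coefficient along $J\partial_\rho$ and $v^\perp$ the remaining component. The Jacobi equation gives the metric of the slice at distance $\rho$:
\[
|\cosh\rho\;v^\perp+\sinh\rho\,(Av)^\perp|^2+\bigl(\cosh2\rho\;v^J+\tfrac12\sinh2\rho\,(Av)^J\bigr)^2 .
\]
This equals $e^{2\rho}\beta+e^{4\rho}\alpha^2$ plus fixed tensors with coefficients $1,e^{-2\rho},e^{-4\rho}$, where
\[
\beta(v,v)=\tfrac14|(v+Av)^\perp|^2,\qquad \alpha(v)=\tfrac12(v+\tfrac12Av)^J .
\]
Since $A>0$, the form $h_\Sigma=\beta+\alpha^2$ is positive definite. The kernel of $\beta$ is spanned by a field $\xi$ with $\alpha(\xi)=1$. Let $E_j$ be a $\beta$-orthonormal frame of $\ker\alpha$.

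For a function $0\le\varphi(\rho)\le\rho$ consider
\[
g_\varphi=d\rho^2+e^{2\rho}\beta+e^{2\rho+2\varphi}\alpha^2,\qquad c=e^{\varphi-\rho}\le1,\qquad \mu=1+\varphi'.
\]
The slices have the orthonormal frame $e_j=e^{-\rho}E_j$, $e_0=e^{-\rho-\varphi}\xi$. For $\varphi=\rho$, the terms omitted above are $O(e^{-2\rho})$ in this frame, together with their derivatives. They can thus be cut off far out, with an arbitrarily small change of curvature. It remains to choose $\varphi$.

We have $[e_j,e_k]=-c\,d\alpha(E_j,E_k)e_0+O(e^{-\rho})$ and $[e_0,e_j]=O(e^{-\rho})$, and the tangential derivatives of all these coefficients are $O(e^{-\rho})$. The shape operator of a slice is $1$ on $\ker\alpha$ and $\mu$ on $e_0$. Suppose $1\le\mu\le3$. By the Gauss, Codazzi and Riccati equations, the sectional curvature of $g_\varphi$ is
\[
Q_\mu+(\mu-1)c\,P_1+c^2P_2+O(e^{-\rho})+O(|\varphi''|).
\]
Here $Q_\mu,P_1,P_2$ are quadratic forms on bivectors, written in the frame $\partial_\rho,e_0,e_j$. The form $Q_\mu$ is diagonal with entries $-1,-\mu,-\mu^2$, so $Q_\mu\le-1$. The forms $P_1,P_2$ do not depend on $\rho$ or $\varphi$, and $P_2$ is the curvature of the two-step nilpotent group defined by $d\alpha$. In particular
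\[
P_2(X\wedge Y+X'\wedge e_0)=-\tfrac34d\alpha(X,Y)^2+\tfrac14|\iota_{X'}d\alpha|^2\qquad(X,Y,X'\in\ker\alpha).
\]

Taking $\varphi=\rho$ and letting $\rho\to\infty$, we see that $P=Q_2+P_1+P_2$ takes values in $[-4,-1]$ on planes. For planes in $\ker\alpha$ this gives $\frac34d\alpha(X,Y)^2\le3$. Hence $P_2\ge-3$ on all planes. For $\mu=2$ and $0\le c\le1$ we obtain
\[
Q_2+cP_1+c^2P_2=(1-c)Q_2+cP-c(1-c)P_2\le-\tfrac14 .
\]
So the curvature is negative if $\rho_*$ is large, $|\varphi''|$ is small, and at each $\rho$ either $c$ is small or $\mu$ is close to $2$.

Start with $\varphi=0$ near $\rho_*$, and slowly raise $\varphi'$ to $1$. Meanwhile $c\le e^{-\rho_*}$. Then keep $\varphi'$ in $[1,1+\varepsilon]$ until $\varphi$ joins the function $\rho$. This is the required $\varphi$.
\end{proof}

The third lemma is a variant of the construction in \cite{Anderson}. Let $N\to(Z,g)$ be a Euclidean vector bundle with a metric connection of curvature $\Theta$. For $y\in N$ write $y=\sinh s\cdot\theta$ with $|\theta|=1$. The \emph{tube metric} on $N$ is
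\[
\cosh^2\!s\;g+ds^2+\sinh^2\!s\,|D\theta|^2,
\]
where $D$ denotes the vertical part of the differential. Its fibers are real hyperbolic spaces. The hypersurfaces $s=\text{const}>0$ are strictly convex, with principal curvatures $\tanh s$ and $\coth s$.

\begin{lemma}\label{tube}
For every $s_0$ there is $\varepsilon>0$ with the following property. Suppose that at a point of $Z$, for some $0<\lambda\le1$,
\begin{equation}\label{small}
K_g\le-\lambda^2,\qquad |\Theta|+|\nabla\Theta|\le\varepsilon\lambda .
\end{equation}
Then the tube metric is negatively curved along the part $s\le s_0$ of the fiber over that point.
\end{lemma}

\begin{proof}
Write a decomposable bivector as $\omega_H+\omega'$, with $\omega_H$ its purely horizontal part. Note that $\omega_H$ is decomposable. For the trivial connection the metric is a warped product. Its curvature form is then $-|\omega'|^2$ plus a term in $\omega_H$ alone, and horizontal planes have curvature $(K_g-\sinh^2s)/\cosh^2s\le-\lambda^2$.

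In general, use normal coordinates on $Z$ and a radial gauge. Along the fiber, the metric agrees with the warped product, and their $2$-jets differ by a polynomial in $\Theta,\nabla\Theta$ without constant term. So the curvature tensors differ by $O(\varepsilon\lambda)$, with a constant depending only on $s_0$ and the dimensions. Moreover, the hypersurfaces $s=\text{const}$ are Riemannian submersions over $Z$. By O'Neill's formula and the Gauss equation, the curvature of a horizontal plane is at most its previous value. The curvature form is therefore at most
\[
-\lambda^2|\omega_H|^2-|\omega'|^2+C\varepsilon\lambda\,|\omega'|\,(|\omega_H|+|\omega'|),
\]
which is negative for small $\varepsilon$.
\end{proof}

\section{Metrics of Negative Curvature}

We construct the metric on larger and larger neighborhoods of the strata. Let $m$ be the regularized maximum \cite[I.5.18]{Demailly}. It is smooth, symmetric and nondecreasing in each variable, and it commutes with adding a constant to all variables. It differs from the maximum by at most $1$, and a variable lying at least $2$ below the maximum can be omitted. For $0\le i<n$ put
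\[
F_i=\exp\bigl(-m(-\log f_L:\dim L=i)\bigr),\qquad U_i(t)=\{F_i\le t\}\subset M .
\]
The function $F_i$ vanishes exactly over the flats of dimension at most $i$. It is smooth elsewhere, and it is local on each $U_i(t)$. It is homogeneous of degree one in $z/\sqrt{1-|z|^2}$, so $EF_i>0$ wherever $F_i>0$. Thus $F_i$ has no critical points there, and the domains $U_i(t)$, $t>0$, are identified with each other by local diffeomorphisms.

\begin{lemma}\label{convex}
If $L$ is a flat of dimension $i\ge1$ and $t$ is large, then $L\cap\{F_{i-1}\le t\}$ is convex, with smooth strictly convex boundary.
\end{lemma}

\begin{proof}
Let $y\in L$ with $F_{i-1}(y)=t$. Let $L_1,\dots,L_k$ be the flats of dimension $i-1$ for which $f_{L_j}(y)$ is within a factor $e^3$ of the least such value, and put $L'=L\cap L_1\cap\dots\cap L_k$. By \eqref{flats}, the ratios $f_{L_j}/f_{L'}$ at $y$ lie in $[1/C,1]$. On $L$ these ratios depend only on the point $\varpi\in\mathbb P(L/L')$. Hence near $y$
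\[
\log F_{i-1}=\log f_{L'}+\phi\circ\varpi,
\]
with $\phi$ bounded in $C^2$. The holomorphic map $\varpi$ sends the unit ball around $y$ to a set of diameter $O(1/t)$, so its first two derivatives are $O(1/t)$. The level sets of $f_{L'}$ have principal curvatures at least $\tanh\operatorname{dist}(y,L')$. So the level set of $F_{i-1}$ is strictly convex for large $t$. The sublevel set is star-shaped about $0$, hence connected, hence convex.
\end{proof}

\begin{proposition}\label{induction}
For $0\le i<n$, the domain $U_i(t)$ carries a local metric of negative curvature with strictly convex boundary.
\end{proposition}

\begin{proof}
We argue by induction. Let $Z$ be the union of the $Z_L$ with $\dim L=i$, let $N$ be its normal bundle, and write $W$ for the fields $W_L$. We treat $i\ge1$ first, and the simpler case $i=0$ at the end. Put $U=U_{i-1}(t_0)$, with $t_0$ as in Lemma \ref{convex}, and $\Sigma=Z\cap\partial U$. Lemma \ref{unwind} provides the metric $h_\Sigma$. We shall enlarge $U$ by a thin tube around $Z$.

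\smallskip
\emph{Step 1: coordinates.} Choose a local collar of $\partial U$, with outward coordinate $\sigma\in[-\eta,\eta]$, which restricts on $Z$ to the geodesic collar of $\Sigma$. Choose a local tubular neighborhood $\{w\in N:|w|\le2\delta\}$ of $Z\setminus\operatorname{int}U$, a local Euclidean structure on $N$ and a local metric connection. We require that over the collar all three be pulled back from $\partial U$.

We also require that the linearization $A$ of $W$ satisfy $\langle Aw,w\rangle>0$. By Lemma \ref{strata} this holds when the eigenspaces are orthogonal. The condition is open and convex, so it is compatible with the previous requirement if $\eta$ is small.

Now $W$ vanishes on $Z$ and $E$ is tangent to $Z$. Therefore, for small $\delta$,
\[
W|w|\ge c|w|,\qquad W\sigma=O(|w|),\qquad E|w|=O(|w|),
\]
and $E\sigma>0$ on $\partial U$. Also $F_i=f_L$ near $Z\setminus\operatorname{int}U$, so $WF_i>0$ there off $Z$. Take a large constant $C$ and shrink $\eta$ and $\delta$. Then:
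\begin{enumerate}
\item[(a)] on the collar, off $Z$, the field $E$ increases $\sigma$ and $F_i$;
\item[(b)] on the part of the collar where $0<|w|\le2\delta$, the field $E+CW$ increases $\sigma$, $|w|$ and $F_i$;
\item[(c)] where $0<|w|\le2\delta$, the field $W$ increases $|w|$ and $F_i$.
\end{enumerate}
The field $E$ is not local. We arrange (a) and (b) only over a compact set given by Lemma \ref{compact} for the functions $\sigma,|w|,F_i$. This suffices, since we shall only use the existence of such a tangent vector at each point.

Choose a local metric $h$ on $\partial U$ equal to $h_\Sigma+|Dw|^2$ for $|w|\le2\delta$. Apply Lemma \ref{collar}, with $r_0$ so large that the \emph{neck metric} $dr^2+e^{2r}h$ is negatively curved for $r\ge r_0$.

Let $\psi$ be a smooth nondecreasing function of $|w|$, equal to $|w|$ for $|w|\le\delta$ and constant for $|w|\ge2\delta$. Extend it by this constant outside the tubular neighborhood. In the neck metric the Hessian of $r$ is the metric of the slices. Where $|w|\ge\delta/2$, the gradient and Hessian of $\log\psi$ are $O(e^{-r})$. So we can fix $T>e^{r_0}\max\psi$ such that the hypersurface $e^r\psi=T$ is strictly convex where $|w|\ge\delta/2$. Put $s_0=\operatorname{arcsinh}T$, and let $\varepsilon$ be given by Lemma \ref{tube}. Finally take $r_1$ large, with $Te^{-r_1}<\delta$, and put
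\[
x_0=e^{r_1}/\cosh s_0>e^{r_0},\qquad x_1=e^{r_1+2}.
\]

\smallskip
\emph{Step 2: a metric on $Z\setminus\operatorname{int}U$.} Let $g'$ be the metric of Lemma \ref{unwind} with $e^{\rho_*}=3x_1$. Move it to the part $\rho\ge\eta/2$ of $Z$ by a change of the coordinate $\rho$ which is the identity far out. Since $g'$ and the connection are local, $\kappa^2g'$ satisfies \eqref{small} for a large constant $\kappa\ge2$, with $\lambda$ proportional to $1/\kappa$.

Near its boundary, $\kappa^2g'$ has the form $dx^2/p^2+x^2h_\Sigma$ with $p=x/\kappa$, and the boundary lies at $x=3x_1\kappa$. Extend $p$ smoothly to $[e^{r_0},3x_1\kappa]$ so that
\[
p=x\ \text{ for }x\le x_1,\qquad p\le x,\qquad p'\ge x^{-2}.
\]
This is possible because $p$ has to increase from $x_1$ to $3x_1$. Place this warped product on the part $0\le\sigma\le\eta/2$ of $Z$, by making $x=e^r$ an increasing function of $\sigma$. We take $r=r_0+\sigma$ near $\sigma=0$, and match $\kappa^2g'$ smoothly at $\sigma=\eta/2$. Call the resulting metric $g_Z$.

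On the warped part the connection is pulled back from $\Sigma$, so $|\Theta|+|\nabla\Theta|\le C'/x^2$ with $C'$ independent of $r_1$ and $\kappa$. By \eqref{warp} we may take $\lambda^2=1/2$ for $x_0\le x\le x_1$, and $\lambda^2=x_1/x^3$ for $x\ge x_1$. In the second range $C'/x^2\le C'\lambda/x_1$. Hence, if $r_1$ was chosen large enough, $g_Z$ satisfies \eqref{small} on the warped part where $x\ge x_0$ and everywhere beyond it.

\smallskip
\emph{Step 3: a convex domain.} Regard $r$ as a function of $\sigma$ on the collar of $\partial U$. Let $\bar r$ be a nondecreasing function of $\sigma$, equal to $r$ for $r\le r_1+1$ and constant for $r\ge r_1+2$, extended by this constant beyond the collar. Put
\[
\Omega=U\cup\{e^{\bar r}\psi\le T\}.
\]
Write $y=e^{\bar r}w$ and $|y|=\sinh s$. From $r=r_1$ outward, $\Omega$ is the tube $s\le s_0$.

Where $\bar r=r$ and $|w|\le\delta$, the substitution $r=r'+\log\cosh s$, $|w|=e^{-r}\sinh s$ gives
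\begin{equation}\label{identity}
dr^2+e^{2r}(h_\Sigma+|Dw|^2)=\cosh^2\!s\,(dr'^2+e^{2r'}h_\Sigma)+ds^2+\sinh^2\!s\,|D\theta|^2 .
\end{equation}
The right side is a tube metric. Let $\chi(r)$ be nonincreasing, equal to $1$ for $r\le r_1+\frac12$ and to $0$ for $r\ge r_1+1$. The map
\[
(r,z,y)\longmapsto(r-\chi(r)\log\cosh s,\ z,\ y),\qquad z\in\Sigma,
\]
has invertible differential, and extends by the identity over the rest of $Z$.

Give $U$ the metric of Lemma \ref{collar}. On the part $r_0\le r\le r_1+\frac12$ of $\Omega$ use the neck metric. From $r=r_1$ outward use the pull-back, under the map above, of the tube metric over $g_Z$. The definitions agree by \eqref{identity}. The resulting metric is local. It is negatively curved by Lemma \ref{tube}, because we only use fibers over points where \eqref{small} holds. The boundary is strictly convex: this follows from the choice of $T$ where $|w|\ge\delta/2$, and it is the hypersurface $s=s_0$ of a tube metric where $|w|\le\delta$.

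\smallskip
\emph{Step 4: the domain is $U_i(t)$.} The boundary of $\Omega$ is a level set of $G=\bar r+\log\psi$. At each of its points, one of the vectors in (a), (b), (c) increases both $G$ and $F_i$. So the gradients of $G$ and $F_i$ for a local metric are nonzero and never opposite along $\partial\Omega$. Add to the unit gradient of $F_i$ the unit gradient of $G$, multiplied by a cut-off equal to $1$ on $\partial\Omega$. This local vector field increases $F_i$ on $\Omega\cap\{F_i>0\}$ and points outward on $\partial\Omega$. For small $t$ the domain $U_i(t)$ lies in the interior of $\Omega$, and the flow identifies the two by a local diffeomorphism.

\smallskip
For $i=0$, the compact orbifold $Z$ has a canonical complex-hyperbolic metric. A large multiple of it satisfies \eqref{small} with $s_0=\operatorname{arcsinh}1$. Take $\Omega=\{|w|\le\delta\}$ with the tube metric in the variable $y=w/\delta$, and apply Step 4 with $G=\log|w|$, using (c).
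\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take $U=U_{n-1}(t_0)$ with $t_0$ as in Lemma \ref{convex}. Apply Lemma \ref{unwind} to $L=\B$ and $\Sigma=\partial U$. By Proposition \ref{induction} we can apply Lemma \ref{collar} to $U$, with $h=h_\Sigma$ and $r_0=\rho_*$ large. The two metrics fit together, after a change of the coordinate $\rho$, to a local metric of negative curvature on all of $M$. It is preserved by the $a$-isomorphisms for some $a$. Let $X$ be $R$-modelled on $M$ with $R>a$. Two charts at the same point of $Y$ differ by an $R$-isomorphism, so the pull-backs of this metric by the charts define a metric on $X$.
\end{proof}

\section{Examples}

From now on $n=3$. We write $\C^3=\{x\in\C^4:\sum x_i=0\}$ with the standard Hermitian form, and $\A$ consists of the six planes $H_{ij}=\{x_i=x_j\}$. Let $Y$ be a complex-hyperbolic threefold with divisors $D_{ij}$ which look locally like the $H_{ij}$.

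\begin{definition}
A system on $Y$ consists of double covers $Y_a,Y_b,Y_c,Y_d,Y_e$ branched along $D_{12},D_{23},D_{14},D_{34},D_{24}$ respectively, together with isomorphisms of covers
\[
Y_a\cong Y_b\ \text{ and }\ Y_c\cong Y_d\ \text{ over }D_{13},\qquad Y_c\cong Y_e\ \text{ over }D_{12}.
\]
\end{definition}

The \emph{standard system} on $\B$ is
\[
a^2=x_1-x_2,\quad b^2=x_3-x_2,\quad c^2=x_1-x_4,\quad d^2=x_3-x_4,\quad e^2=x_2-x_4,
\]
with the isomorphisms $a=b$, $c=d$ and $c=e$.

\begin{lemma}\label{unique}
Over a metric ball of $\B$, every system is isomorphic to the standard one.
\end{lemma}

\begin{proof}
The five covers are isomorphic to the standard ones. A plane meets the ball in a connected set, so the three isomorphisms become $a=\pm b$, $c=\pm d$, $c=\pm e$ with constant signs. Change the signs of $b$, $d$ and $e$ if necessary.
\end{proof}

Given a system, let $X_1\to Y$ be the fiber product of the five covers. The isomorphisms single out two divisors of $X_1$:
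\[
S=\{c=e\}\ \text{ over }D_{12},\qquad V=\{(a,c)=\pm(b,d)\}\ \text{ over }D_{13}.
\]
We describe them for the standard system, where $X_1$ is given by $c^2-a^2=e^2=d^2-b^2$. Put
\[
c-a=p^2,\quad c+a=q^2,\quad d-b=r^2,\quad d+b=s^2,\quad e=pq=rs .
\]
Then $X_1$ is the quotient of the cone $Q=\{pq=rs\}$ by the group $G=(\Z/2)^2$ generated by $(p,q)\mapsto-(p,q)$ and $(r,s)\mapsto-(r,s)$. This group acts freely in codimension one. The preimage of $S$ in $Q$ is $\{p=q\}$. The preimage of $V$ is the union of the four planes $\{r=zp,\ q=zs\}$ with $z^4=1$.

Consider the small resolution
\[
\hat Q=\{(p,q,r,s,z)\in Q\times\mathbb P^1:\ r=zp,\ q=zs\},
\]
on which $G$ acts. The strict transform $\hat V$ of the four planes consists of the fibers over $z^4=1$, so it is ample relative to $Q$. It follows that
\[
\hat Q/G=\operatorname{Proj}_{X_1}\bigoplus_{m\ge0}\mathcal O(mV).
\]
The strict transform $\hat S$ of $\{p=q\}$ is smooth and transverse to the fibers. So $\hat Q/G$ is the underlying space of an orbifold $M$ with branching order $2$ along $S$, order $3$ along $V$, and no other branch divisor. Its charts are those of $\hat Q$, branched twice along $\hat S$ and three times along $\hat V$.

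An effective complex orbifold is determined by its underlying space and its branch divisor. By Lemma \ref{unique}, every system therefore defines an orbifold $X\to Y$, with underlying space $\operatorname{Proj}_{X_1}\bigoplus\mathcal O(mV)$ and with orders $2$ and $3$ along $S$ and $V$. If $Y$ is projective, so is this underlying space, and $X$ is a K\"ahler orbifold.

The orbifold $M$ has an explicit finite cover by a manifold. Let $C\to\mathbb P^1$ be the smooth curve of genus two given by $w^3=(z^2-1)(z^2+1)^2$. Let $M'$ be obtained from $\hat Q\times_{\mathbb P^1}C$ by adjoining $t=\sqrt{p-q}$. Then $M'\to M$ is an orbifold covering. The manifold $M'$ fibers over $C$, with fiber coordinates $(s,t)$ where $z\ne\infty$ and $(r,t)$ where $z\ne0$. Since $p=zs+t^2$, they are related by
\begin{equation}\label{laufer}
r=z^2s+zt^2 .
\end{equation}
The fiber of $M'$ over $0\in\B$ is the zero section $C$.

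\begin{proposition}\label{model}
The orbifold $M\to\B$ is a model.
\end{proposition}

\begin{proof}
Property (M1) follows from the description above, and (M3) from Lemma \ref{unique}. Over the smooth points of $\A$, the map $\pi$ has the form $(u,v)\mapsto(u^k,v)$ in the charts, so vector fields tangent to $\A$ lift there. The preimage of the singular points of $\A$ has codimension two. Hence (M2) follows from Hartogs' theorem.
\end{proof}

We now come to the obstruction. As in \cite{DiCerbo}, it comes from planes of curvature zero along a compact curve. Here they are transverse to the curve.

\begin{proposition}\label{obstruction}
The bundle $TM'|_C$ has a nowhere vanishing holomorphic section. No neighborhood of $C$ in $M'$ carries a K\"ahler metric of nonpositive sectional curvature.
\end{proposition}

\begin{proof}
By \eqref{laufer}, the vector fields $\partial_t$ of the two charts agree along $C$. They define the section, which we call $\xi$.

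Suppose that such a metric exists. Its bisectional curvature is nonpositive. For $v\in T^{1,0}C$ we have
\[
\partial\bar\partial|\xi|^2(v,\bar v)=|\nabla_v\xi|^2-R(v,\bar v,\xi,\bar\xi)\ge0 .
\]
Since $C$ is compact, $R(v,\bar v,\xi,\bar\xi)=0$. Let $P$ and $P'$ be nonzero real vectors in the complex lines of $v$ and $\xi$. The bisectional curvature is a positive multiple of the sum of the sectional curvatures of $P\wedge P'$ and $JP\wedge P'$, so both vanish. The symmetric operator $R(\cdot,P')P'$ is semidefinite, and hence $R(P,P')P'=0$. This identity is linear in $P$ and quadratic in $P'$, so it extends to the complexified planes. We obtain
\[
R(\bar v,\xi)\xi=0 .
\]

Consider on $C$ the functions $\gamma_0=(\nabla ds)(\xi,\xi)$, defined where $z\ne\infty$, and $\gamma_\infty=(\nabla dr)(\xi,\xi)$, defined where $z\ne0$. They are Christoffel symbols, up to sign, and their derivatives along $\bar v$ are components of $R(\bar v,\xi)\xi$. So they are holomorphic. Taking the Hessian of \eqref{laufer} along $C$ gives
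\[
\gamma_\infty=z^2\gamma_0+2z .
\]
Average this identity over the three sheets of $C\to\mathbb P^1$. Then $\gamma_0$ becomes an entire function of $z$, and $\gamma_\infty$ an entire function of $1/z$. Comparing the coefficients of $z$ gives $0=2$, a contradiction.
\end{proof}

It remains to find closed orbifolds modelled on $M$. We use the following result, which combines Theorem 1.2 with Propositions 2.6 and 2.11 of \cite{ST}.

\begin{others}[Stover--Toledo]\label{ST}
Let $Y_0$ be a smooth compact quotient of $\B^3$ by a congruence arithmetic lattice of simple type, and let $D\subset Y_0$ be a smooth totally geodesic divisor. Then the preimage of $D$ in some finite unramified cover of $Y_0$ is the branch divisor of a double cover.
\end{others}

\begin{proposition}\label{existence}
For every $R$ there is a closed connected orbifold $X$, with projective underlying space, which is $R$-modelled on $M$ and contains a copy of a neighborhood of $\pi^{-1}(0)$.
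\end{proposition}

\begin{proof}
Let $\mathcal O$ be the ring of integers of $\Q(i,\sqrt2)$. Consider the lattice
\[
\Lambda=\{x\in\mathcal O^4:\textstyle\sum x_i=0\}\oplus\mathcal O,\qquad\text{with the form }\ \sum_{i=1}^4|x_i|^2-\sqrt2\,|x_0|^2 .
\]
The form has signature $(3,1)$, and its conjugate under $\sqrt2\mapsto-\sqrt2$ is positive definite. So the form is anisotropic, and $U(\Lambda)$ is a cocompact arithmetic lattice of simple type acting on $\B$. It contains the permutation group $\mathfrak S_4$. The planes $H_{ij}$ are orthogonal to the roots $\alpha=e_i-e_j$.

For a large integer $k$, let $\Gamma(k)$ be the principal congruence subgroup of level $k$. It acts freely, and $Y_0=\B/\Gamma(k)$ has injectivity radius greater than $R$. For each root put
\[
\mathcal W_\alpha=\{w\in\Lambda:\ \langle w,w\rangle=2,\ w\equiv\alpha\bmod k\Lambda\},
\]
and let $D_\alpha\subset Y_0$ be the image of the planes $w^\perp$ with $w\in\mathcal W_\alpha$. We write $D_{ij}$ for $D_{e_i-e_j}$.

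\smallskip
\emph{The divisors.} Fix a ball of radius $R$ in $\B$. Let $w_j\in\mathcal W_{\alpha_j}$ be the vectors whose planes meet it. The numbers $\langle w_i,w_j\rangle$ are bounded in terms of $R$. Their conjugates at the definite place are bounded by $2$, and they are congruent to $\langle\alpha_i,\alpha_j\rangle$ modulo $k$. For large $k$ it follows that $\langle w_i,w_j\rangle=\langle\alpha_i,\alpha_j\rangle$.

By anisotropy the $w_j$ satisfy the same linear relations as the $\alpha_j$. In particular at most one vector of each $\mathcal W_\alpha$ occurs, so $D_\alpha$ is a smooth totally geodesic divisor. By Witt's theorem some $g\in U(3,1)$ satisfies $gw_j=\alpha_j$ for all $j$.

A root $\alpha$ in the span of the $\alpha_j$ is an integral combination $\sum n_j\alpha_j$, and then $g^{-1}\alpha=\sum n_jw_j$ lies in $\mathcal W_\alpha$. So on our ball $g$ carries $D_\alpha$ exactly to $\alpha^\perp$, for all planes $\alpha^\perp$ containing the flat $L=\bigcap\alpha_j^\perp$. The remaining $D_\alpha$ miss the ball. As in Lemma \ref{compact}, we compose $g$ with an element of $U(\dim L,1)$ so that the image of the ball misses the remaining planes of $\A$. Thus every ball of radius $R$ in $Y_0$, or in a cover of $Y_0$, has an isometry into $\B$ carrying each $D_{ij}$ to $H_{ij}$.

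\smallskip
\emph{The system.} Put $\Gamma^+=\mathfrak S_4\,\Gamma(k)$. By Theorem \ref{ST} there is a finite cover $Y_1\to Y_0$ on which each $D_\alpha$ is the branch divisor of a double cover. We may assume that $\pi_1(Y_1)$ is normal in $\Gamma^+$. Let $Y\to Y_1$ be the cover with group $H_1(Y_1;\Z/2)$. Then $\Gamma^+$ acts on $Y$ as well.

Two double covers of $Y_1$ with the same branch divisor differ by a class in $H^1(Y_1;\Z/2)$, so they become isomorphic on $Y$. We obtain double covers $Y_\alpha\to Y$ branched along $D_\alpha$, with
\[
\gamma^*Y_{\gamma\alpha}\cong Y_\alpha\qquad(\gamma\in\Gamma^+),
\]
where $\Gamma^+$ acts on the roots through $\mathfrak S_4$.

A component of $D_\alpha$ in $Y$ is the image of a plane $w^\perp$ with $w\in\mathcal W_\alpha$. It is fixed pointwise by the reflection $x\mapsto x-\langle x,w\rangle w$. This reflection is congruent modulo $k$ to the reflection $r_\alpha\in\mathfrak S_4$, so it belongs to $\Gamma^+$. Hence $Y_\beta\cong Y_{r_\alpha\beta}$ over that component, for every root $\beta$. The transposition $(13)$ exchanges $D_{12}$ with $D_{23}$ and $D_{14}$ with $D_{34}$. The transposition $(12)$ exchanges $D_{14}$ with $D_{24}$. Choosing the isomorphisms on each component of $D_{13}$ and $D_{12}$, we get a system on $Y$.

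Let $X$ be its orbifold. By Lemma \ref{unique} it is $R$-modelled on $M$. All six divisors pass through the image of $0\in\B$, and over this point $X$ contains a copy of a neighborhood of $\pi^{-1}(0)$. The fiber over this point is connected, so $X$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take $X$ as in Proposition \ref{existence}, with $R$ large. Statement (1) follows from Proposition \ref{model} and Theorem \ref{B}. A K\"ahler metric of nonpositive curvature on $X$ would lift to a neighborhood of $C$ in $M'$, which Proposition \ref{obstruction} forbids. This gives (2). By the same proposition, the pull-back of the cotangent bundle to $C$ has a trivial quotient. So the cotangent bundle is not ample, nor Griffiths positive, and (3) follows.

For a finite orbifold cover of $X$ we argue on a finite cover of $C$. The proof of Proposition \ref{obstruction} is unchanged, since we may average over any number of sheets.

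Finally, the volume of $Y$ tends to infinity with $R$, and so does the absolute value of its Euler number. The rational cohomology of $Y$ injects into that of the underlying space of $X$. We therefore obtain infinitely many distinct examples.
\end{proof}

\end{document}
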